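\documentclass[preprint,aps,amsmath,amssymb,nofootinbib,tightenlines]{revtex4}
\usepackage{slashed}
\newcommand{\bn}{{\bar n}}
\newcommand{\pb}{\overline{\mathcal P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Solving the Reparametrization Constraints on Collinear Operators\\ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reparametrization invariance (RPI) relates the Wilson coefficients of collinear
operators at different orders in the power expansion. We give the general
solution of these constraints at every order, for any number of collinear
directions and any number of quarks and gluons in each, allowing also ultrasoft
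fields and quark masses. An explicit formula expresses all coefficients in terms
of those that contain only relative transverse momenta, and we prove that RPI
leaves the latter completely free. This yields a minimal basis and a count of its
elements. For the two-jet vector current we sum the quark-antiquark-gluon
coefficients to all powers in closed form, extending the known second-order
relations. For deep inelastic scattering we find a relation between two twist-4
gluon coefficients that had been listed as independent.
\end{abstract}

\maketitle

\section{Introduction}

Power corrections to factorization theorems can be organized with the
soft-collinear effective theory (SCET)~\cite{SCET1,SCET2,BCDF}. A hard
interaction is matched onto products of collinear and ultrasoft fields, ordered
by a small parameter $\lambda$. The number of operators grows quickly with the
order, so one wants to know which Wilson coefficients require a calculation and
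which follow from symmetry.

The symmetry that links different orders is reparametrization invariance (RPI).
It was found for heavy quarks in Ref.~\cite{LM} and formulated for SCET in
Refs.~\cite{CK,MMPS}. Each collinear sector is described with two null vectors
$n$ and $\bn$, and RPI is the requirement that the sum of all operators does not
depend on how they are chosen. Marcantonini and Stewart~\cite{MS} constructed
quark and gluon superfields that are both RPI and gauge invariant. Any product of
superfields solves the constraints. These products are highly redundant, however.
For each process and order one must reduce them with equations of motion and
Bianchi identities, expand them, and test the results for linear independence.
Ref.~\cite{MS} did this through at most the second subleading order.

Later work has extended the analysis in several directions. Operator bases
through ${\cal O}(\lambda^2)$ were built in Refs.~\cite{KMS,FKMS,BGSW1}, and RPI
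relations at these orders enter subleading soft theorems and anomalous
dimensions~\cite{LNS,BHS,BGSW2}. For operators with a single parton in each
direction, Beneke, Santana and Stillger~\cite{BSS} recently gave the relations to
all orders and counted the operators with one additional soft gluon (see also
Ref.~\cite{CHH} on soft theorems). For two partons in one direction, the furthest
two-jet result we know is that of Beneke, Rusov and Stillger~\cite{BRS}. They
matched quark currents at ${\cal O}(\lambda^2)$ and checked their coefficients
against unpublished RPI relations of Strohm. In these examples RPI fixes the
operators that contain the total transverse momentum of a sector.

The goal of this paper is to solve the constraints in general. The difficulty is
that a change of $\bn$ acts nonlinearly on the fields. It couples coefficients
with different numbers of partons and gives an overdetermined system at each
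order, whose consistency conditions might restrict the coefficients left free at
lower orders. We show that this never happens, and we give the solution in
Eq.~(\ref{main}). The method is to write RPI as a flat connection on the space of
jet directions. Its lowest-order part is the light-front Galilean
boost~\cite{KS}, which puts the problem in a form that can be solved by the
iteration Fedosov introduced for deformation quantization~\cite{Fedosov}.

Section~\ref{sec:review} fixes the notation and the class of operators.
Section~\ref{sec:solve} derives the RPI generators, solves the constraints,
includes ultrasoft fields and masses, and counts the independent coefficients.
Section~\ref{sec:app} treats jet production and deep inelastic scattering (DIS),
and section~\ref{sec:concl} concludes. Flatness of the connection is proved in
the appendix.

\section{Review of SCET}\label{sec:review}

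\subsection{Frames, Fields, and Equations of Motion}

A \emph{frame} for a collinear sector consists of null vectors $n,\bn$ with
$n\cdot\bn=2$, transverse unit vectors $e_1,e_2$, and a compatible spinor basis.
Thus it is an element of $SL(2,\mathbb C)$. We write $\omega=\bn\cdot p$ and
$p_\perp=p^je_j$, and all dot products use the Minkowski metric. The
infinitesimal changes of frame are a rotation of the $e_j$ and~\cite{MMPS}
\begin{align}\label{types}
 \text{(I)}\quad & n\to n+\Delta\,, & & e_j\to e_j-\tfrac12(\Delta\cdot e_j)\,\bn\,,\nn\\
 \text{(II)}\quad & \bn\to\bn+\varepsilon\,, & & e_j\to e_j-\tfrac12(\varepsilon\cdot e_j)\,n\,,\nn\\
 \text{(III)}\quad & n\to(1+\alpha)n\,, & & \bn\to(1-\alpha)\bn\,,
\end{align}
with transverse $\Delta$ and $\varepsilon$. Only type I moves the direction of $n$.

The gauge invariant building blocks are $\chi=W^\dagger\xi$ and
$B^\mu=W^\dagger[iD_\perp^\mu W]$, where $W$ is the collinear Wilson line and
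$\slashed n\chi=0$. They equal the projected quark field and $gA_\perp^\mu$ in
the gauge $\bn\cdot A=0$. Let $\pb=i\bn\cdot\partial$ and
$\cP_\perp=i\partial_\perp$. We do not separate label and residual momenta, so
invariance under shifts between them is automatic. The covariant derivative
$\Pi^\mu=W^\dagger iD^\mu W$ has components
\begin{equation}
 \bn\cdot\Pi=\pb\,,\qquad \Pi_\perp=\cP_\perp+B\,,\qquad n\cdot\Pi=in\cdot\partial+b\,.
\end{equation}
The QCD equations are $\slashed\Pi\psi=0$ and
$[\Pi_\nu,[\Pi^\nu,\Pi^\mu]]=J^\mu\equiv g^2T^A\,\bar\psi\gamma^\mu T^A\psi$.
The two projections of the first, and the $\bn$ and $\perp$ components of the
second, give
\begin{align}\label{eom}
 \psi&=\chi+\frac1{\pb}\,\slashed\Pi_\perp\frac{\slashed\bn}{2}\chi\,,
 \qquad\quad
 in\cdot\partial\,\chi=-b\chi-\slashed\Pi_\perp\frac1{\pb}\slashed\Pi_\perp\chi\,,\nn\\
 b&=-\frac2{\pb^2}\Big([\Pi_{\perp\nu},\pb B^\nu]+\bn\cdot J\Big)\,,\nn\\
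 in\cdot\partial\,B^\mu&=\frac12[\Pi_\perp^\mu,b]
 -\frac1{\pb}\Big(\frac12[b,\pb B^\mu]
 +[\Pi_{\perp\nu},[\Pi_\perp^\nu,\Pi_\perp^\mu]]-J_\perp^\mu\Big)\,.
\end{align}
These equations are homogeneous under the counting $\chi,B,\cP_\perp\sim\lambda$
and $in\cdot\partial\sim\lambda^2$. They reduce every collinear operator to
$\chi$, $\bar\chi$, $B$, $\cP_\perp$ and functions of $\pb$~\cite{MS}.

\subsection{Operators and Wilson Coefficients}

Let $\phi$ stand for a frame component of $B$, $\chi$ or $\bar\chi$. Its mode
$\phi(\omega,p_\perp)$ multiplies
$e^{-i(\omega\,n\cdot x/2+p_\perp\cdot x)}$ on the plane $\bn\cdot x=0$. An
operator at the origin with $N$ collinear sectors is
\begin{equation}\label{Oc}
 O_c=\sum_k\int\prod_{a=1}^k d\omega_a\,d^2p_{a\perp}\;
 c_k(\omega_1,p_{1\perp};\ldots;\omega_k,p_{k\perp})\;\phi_1\cdots\phi_k\,.
\end{equation}
Each field belongs to one sector and is defined in the frame of that sector, and
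each sector contains at least one field. Sums over sector, spin, flavor and color
labels are implied, and $c_k$ has the permutation symmetry of the fields. The
coefficient may depend on all the frames and on external vectors such as
$q^\mu$, and it may carry the Lorentz indices of a current.

A term of $c_k$ that is a polynomial of degree $r$ in the transverse momenta has
\emph{order} $k+r$, meaning that the operator scales as $\lambda^{k+r}$. The
functions of the $\omega_a$ that multiply the monomials are the usual Wilson
coefficients. We treat $c$ as a formal series in the order, and make no expansion
in $\alpha_s$. The Wilson coefficients are taken to be smooth on the region
\begin{equation}
 \Omega=\{\text{no nonempty set of $\omega_a$ from one sector sums to zero}\}\,.
\end{equation}
Arbitrary endpoint singularities are therefore allowed, while terms supported
exactly at the endpoints are not considered.

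As in Ref.~\cite{MS}, operators are identified when they agree by the classical
equations of motion, which is the identification used in on-shell matching. We
call $O_c$ \emph{RPI} if it is unchanged when the frame of any one sector is varied.

\section{General Solution of the RPI Constraints}\label{sec:solve}

\subsection{RPI as a Flat Connection}\label{sec:conn}

When the frames are varied, $O_c$ changes both through $c$ and through the
definition of the fields. Reducing the result to the form (\ref{Oc}) defines a
connection,
\begin{equation}\label{nabla}
 d\,O_c=O_{\nabla c}\,,
\end{equation}
where $d$ is the exterior derivative on the space of frames. RPI is the equation
$\nabla c=0$. We now compute the part of $\nabla$ that comes from the fields,
using
$\int d\omega\,d^2p_\perp\,c\,\phi=[c(\pb,\cP_\perp)\phi](0)$ for each of them.

Rotations and type-III transformations only relabel components and momenta, and
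they preserve the order. A type-I transformation leaves the frame components of
$B$ and $\chi$ unchanged and sends $\cP^j\to\cP^j-\Delta^j\pb/2$. It acts on $c$
as $\sD(\Delta)=\Delta^j\sD_j$, where
\begin{equation}\label{D}
 \sD_j=-\frac12\sum_a\omega_a\frac{\partial}{\partial p_a^j}
\end{equation}
and $a$ runs over the fields of the sector. This lowers the order by one.

A type-II transformation sends $\pb\to\pb+\varepsilon\cdot\cP_\perp$ and
$\cP^j\to\cP^j-\varepsilon^j\,in\cdot\partial/2$. The quark projector changes by
$\slashed n\slashed\varepsilon/4$. The gauge condition is restored by
$W\to W(1-v)$ with $v=\pb^{-1}\varepsilon\cdot B$. The frame components therefore
change by
\begin{equation}\label{dphi}
 \delta B^\mu=-\frac{\varepsilon^\mu}2\,b-[\Pi_\perp^\mu,v]\,,\qquad
 \delta\chi=v\chi+\frac{\slashed\varepsilon}{2}\frac1{\pb}\slashed\Pi_\perp\chi\,,
\end{equation}
with the conjugate formula for $\bar\chi$. The action
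$\sK(\varepsilon)=\varepsilon^j\sK_j$ on coefficients is read off from
\begin{equation}\label{K}
 O_{\sK(\varepsilon)c}=\sum_{k,a}\int\phi_1\cdots\Big\{
 \varepsilon\cdot p_a\,\frac{\partial c_k}{\partial\omega_a}\,\phi_a
 -\frac{\varepsilon^j}2\frac{\partial c_k}{\partial p_a^j}\,[in\cdot\partial\phi]_a
 +c_k\,[\delta\phi]_a\Big\}\cdots\phi_k\,.
\end{equation}
Here $[X]_a$ is the mode of $X$ with momentum $(\omega_a,p_{a\perp})$, after
Eq.~(\ref{eom}) has been inserted. The operator $\sK$ replaces one field by one,
two or three fields, and raises the order by exactly one. Its denominators are
partial sums of the $\omega_a$, so it preserves smoothness on $\Omega$.

Since $d^2=0$ and an operator determines its coefficient, Eq.~(\ref{nabla}) gives
\begin{equation}\label{flat}
 \nabla^2=0\,.
\end{equation}
The appendix supplies the details of this step. Equation~(\ref{flat}) and the
fact that $\sK$ raises the order are the only properties of the interactions that
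we will need.

\subsection{Construction of the Invariant Operators}\label{sec:main}

Let $z=(z_1,\ldots,z_N)$ denote the $N$ distinct directions. Choose frames that
depend smoothly on $z$, at least locally, with $n_i$ pointing along $z_i$. This
amounts to a convention for the $\bn_i$. Examples are $\bn_i\propto n_j$ for some
$j\neq i$, or the choice that makes $q_\perp=0$.

Label the type-I generators by $\alpha=(i,j)$, where $i$ is the sector and $j$
the transverse index. Under a displacement of $z$ the chosen frames undergo
type-I transformations with parameters $\theta^\alpha$. These $2N$ one-forms are
a basis, because a displacement on which they all vanish moves no direction. With
$\partial_\alpha$ the dual vector fields, the connection on the chosen frames is
\begin{equation}\label{L}
 \nabla c=\theta^\alpha(\sD_\alpha+\sL_\alpha)\,c\,,\qquad
 \sL_\alpha=\partial_\alpha+{\mathsf M}_\alpha+\sum_i\sK_i(\varepsilon_{\alpha i})\,.
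\end{equation}
Here ${\mathsf M}_\alpha$ is the rotation and type-III transformation that
accompany the displacement $\partial_\alpha$, and $\varepsilon_{\alpha i}$ is the
accompanying type-II parameter of sector $i$. No term of $\sL_\alpha$ lowers the
order.

For each sector define
\begin{equation}\label{y}
 y^j=-2\,\frac{\sum_ap_a^j}{\sum_a\omega_a}\,,\qquad\text{so that}\qquad
 [\sD_\alpha,y^\beta]=\delta_\alpha^\beta\,.
\end{equation}
Every coefficient is, order by order, a unique polynomial in the $y^\alpha$ and
in the relative momenta $p_{a\perp}/\omega_a-p_{b\perp}/\omega_b$, where $b$ is
one fixed field in the sector of $a$. In these variables
$\sD_\alpha=\partial/\partial y^\alpha$. The operator $\cN=y^\alpha\sD_\alpha$
counts total transverse momenta. We write $\pi c$ for $c$ at $y=0$, regarded as a
polynomial in the relative momenta.

\medskip\noindent\textbf{Theorem.} \emph{Let $c_0(z)$ be any coefficient that
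depends on transverse momenta only through the relative ones. There is exactly
one RPI operator with $\pi c=c_0$ on the chosen frames. On those frames it is
given by}
\begin{equation}\label{main}
 \boxed{\;c=\sum_{m=0}^\infty\Big(-\frac1{\cN}\,y^\alpha\sL_\alpha\Big)^m c_0\;}
\end{equation}
\emph{Every RPI operator is of this form.}\medskip

Each factor in Eq.~(\ref{main}) raises the order by at least one, so a given
order receives finitely many terms. The inverse of $\cN$ always acts on a
multiple of $y$, where it divides each monomial by a positive integer. Thus the
formula requires only differentiation and algebra.

We prove the theorem in two steps. The first solves $\nabla c=0$ on the chosen
frames, following the iteration of Ref.~\cite{Fedosov}. On coefficient-valued
differential forms put $\delta_0=\theta^\alpha\wedge\sD_\alpha$ and
$\delta_0^*=y^\alpha\iota_\alpha$, where $\iota_\alpha$ is contraction with
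$\partial_\alpha$. Both square to zero, and Eq.~(\ref{y}) gives
\begin{equation}
 \delta_0\delta_0^*+\delta_0^*\delta_0=\cN+\theta^\alpha\wedge\iota_\alpha\,.
\end{equation}
The right side is the degree in $y$ plus the form degree, and it commutes with
$\delta_0$ and $\delta_0^*$. Let $\sh$ be $\delta_0^*$ followed by division by
this number, and let $\pi$ vanish on forms of positive degree. Then
\begin{equation}\label{hom}
 1=\pi+\sh\delta_0+\delta_0\sh\,,\qquad \pi\sh=0\,,
\end{equation}
and $\sh$ raises the order by one and annihilates zero-forms. Write
$\nabla=\delta_0+\nabla'$. Since $\nabla'$ does not lower the order,
$1+\sh\nabla'$ is invertible by a geometric series. Equation~(\ref{hom}) implies,
for any zero-form $c$ and any one-form $\sigma$,
\begin{equation}\label{two}
 (1+\sh\nabla')\,c=\pi c+\sh\nabla c\,,\qquad
 (1+\sh\nabla')\,\sigma=\delta_0\sh\sigma+\sh\nabla\sigma\,.
\end{equation}

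If $\nabla c=0$, the first identity gives $c=(1+\sh\nabla')^{-1}\pi c$. This is
Eq.~(\ref{main}), because $\sh\nabla'=\cN^{-1}y^\alpha\sL_\alpha$ on zero-forms.
Conversely, define $c=(1+\sh\nabla')^{-1}c_0$ for an arbitrary $c_0$. Then
$\pi c=c_0$, and the first identity shows that $\sigma=\nabla c$ obeys
$\sh\sigma=0$. By Eq.~(\ref{flat}) it also obeys $\nabla\sigma=0$. The second
identity now gives $\sigma=0$. Hence all $2N$ equations hold, with no condition
on $c_0$.

The second step extends $c$ to all frames. Any set of frames is reached from the
chosen ones by finite type-II transformations $\varepsilon_i$, followed by
type-III transformations and rotations. The last two are relabelings, which
extend $c$ uniquely without changing $O_c$. In the type-II directions we must
solve
\begin{equation}\label{fiber}
 \frac{\partial c}{\partial\varepsilon_i^j}=-\sK_{ij}\,c\,.
\end{equation}
Suppose this holds below some order. At that order the right side is known,
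because $\sK$ raises the order, and it is a closed one-form in $\varepsilon$ by
Eq.~(\ref{flat}). So it integrates uniquely from $\varepsilon=0$. For purely
collinear operators the result is
\begin{equation}\label{expK}
 c(z,\varepsilon)=\exp\Big[-\sum_i\sK_i(\varepsilon_i)\Big]\,c(z,0)\,.
\end{equation}
The form $\sigma=\nabla c$ now has only $dz$ components. By $\nabla\sigma=0$
they satisfy Eq.~(\ref{fiber}) themselves, and by the first step they vanish at
$\varepsilon=0$. They therefore vanish everywhere, which completes the proof.

Equation~(\ref{expK}) also converts Wilson coefficients between any two
conventions for the $\bn_i$, to all orders.

\subsection{Extension to Ultrasoft Fields and Masses}\label{sec:soft}

Let $\cS$ be the algebra of local, gauge covariant ultrasoft operators at $x=0$,
modulo their equations of motion. The order of such an operator is twice its
mass dimension. Collinear sources in these equations have zero total $\omega$
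and so do not contribute on $\Omega$. We let $c$ take values in $\cS$, with
ultrasoft indices referred to one fixed basis.

The collinear fields now propagate in a background,
$\Pi=i\partial+A_s+A_c$ and $\psi=q_s+\psi_c$, with $g$ absorbed in the gauge
fields. We impose $\bn\cdot A_c=0$ and $x\cdot A_s(x)=0$, so that the Taylor
coefficients of $A_s$ and $q_s$ lie in $\cS$. The second condition does not refer
to a frame, and on the plane $\bn\cdot x=0$ it coincides with the fixed-line
gauge of Ref.~\cite{BF}. The building blocks are $B=A_{c\perp}$ and
$\chi=\slashed n\slashed\bn\psi_c/4$.

A type-I transformation preserves the plane and both gauge conditions, so
Eq.~(\ref{D}) is unchanged. For type II, Eq.~(\ref{K}) holds with
\begin{equation}
 [\bn\cdot\Pi,v]=\varepsilon\cdot B\,,\qquad
 \delta B^\mu=-\frac{\varepsilon^\mu}2\,n\cdot A_c-[\Pi_\perp^\mu,v]\,,\qquad
 \delta\chi=\frac{\slashed n\slashed\bn}4\,v\psi+\frac{\slashed n\slashed\varepsilon}4\,\psi_c\,,
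\end{equation}
and with dependent fields eliminated by the QCD equations in the background.
Explicit factors of $n\cdot x$ and $x_\perp$ act as derivatives on coefficients.

To find the order of $\sK$, assign to each ultrasoft component the weight it
would have if it were collinear. This is $(2,0,1)$ for
$(n\cdot D,\bn\cdot D,D_\perp)$, and $1$ or $2$ for the two projections of the
quark field. All equations are homogeneous in this weight, with $x_\perp$
counting as $-1$, and $\sK$ has weight one. The true orders are $(2,2,2)$ and
$3$, which are never smaller. Hence $\sK$ raises the order by at least one.
Equation~(\ref{flat}) is proved in the appendix with the background included, so
the theorem and its proof apply unchanged.

A collinear quark mass $m\sim\lambda$ is included by adding it to $\cS$ as a
constant of order one. The massive Dirac equation is homogeneous with this
assignment, and the same argument applies.

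\subsection{Counting the Independent Coefficients}\label{sec:count}

It remains to impose overall Lorentz covariance. Take a covariant convention for
the $\bn_i$, such as either example above. A Lorentz transformation then maps
chosen frames to chosen frames, up to rotations and type-III transformations.
These commute with $\pi$. Since $c\mapsto\pi c$ is a bijection, an RPI operator
is covariant if and only if $c_0$ is. The same reasoning applies to color and
flavor symmetry.

Consider $k$ collinear fields in $N$ sectors, with $r$ transverse derivatives.
There are $k-N$ relative momenta, so RPI reduces the number of transverse
monomials as
\begin{equation}\label{count}
 \binom{r+2k-1}{r}\ \longrightarrow\ \binom{r+2(k-N)-1}{r}\,,
\end{equation}
where the right side means $\delta_{r0}$ if $k=N$. A minimal basis now follows
for any local current whose coefficients involve no external vector.

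For $N\ge3$ only the identity Lorentz transformation fixes all the directions.
Thus $c_0$ may be prescribed freely on one configuration from each orbit. There
is one independent function for each remaining monomial and each choice of
helicities, color structure, current component, and component of the ultrasoft
operator. For identical partons it is specified on the region where their
$\omega_a$ are ordered.

For $N=2$ a boost and a rotation fix both directions. The boost restricts the
arguments to momentum fractions and the product of the two total $\omega$'s. The
rotation selects the choices with total $J_z=0$.

\medskip
When no momentum enters the operator, as in $gg\to q\bar q$, total derivatives
should also be dropped. For purely collinear operators with $N\ge4$ the only
effect is to restrict the same functions, order by order, to the surface
$Q^\mu\equiv\sum_a\omega_an_a^\mu/2=0$.

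To see this, note that the commuting operators $i\partial^\mu$ preserve RPI and
multiply the leading term by $Q^\mu$. The four $Q^\mu$ have independent
differentials, since the tangent planes to the light cone at two directions span
spacetime. At $Q=0$ this remains true on a slice through the Lorentz orbits.
Therefore a function that vanishes on the surface has the form $Q_\mu a^\mu$, and
$Q_\mu a^\mu=0$ implies $a^\mu=Q_\nu a^{\mu\nu}$ with $a^{\mu\nu}$ antisymmetric.
By the theorem, $a^\mu$ and $a^{\mu\nu}$ are leading terms of RPI operators
$O^\mu$ and $O^{\mu\nu}$. So a leading term that vanishes on the surface is
removed by subtracting $i\partial_\mu O^\mu$. Conversely, in a nonzero
$i\partial_\mu O^\mu$ we can replace $O^\mu$ by $O^\mu-i\partial_\nu O^{\mu\nu}$,
raising its order, until $Q_\mu a^\mu\neq0$. The leading term of a total
derivative therefore always vanishes on the surface.

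\section{Applications}\label{sec:app}

\subsection{The Two-Jet Vector Current to All Powers}

Take back-to-back frames $(n,\bn)$ and $(\bn,n)$. The first sector contains
$\chi$ with momentum $p$ and possibly a gluon $B$ with momentum $\ell$. The
second contains $\bar\chi'$ with momentum $p'$ and $\omega'=n\cdot p'$. Since
$\sK$ never lowers the number of fields in a sector, the equations for these two
coefficients $c_2$ and $c_3$ close among themselves. We can sum their series
(\ref{main}) by exhibiting a solution and using uniqueness.

Complete $p,\ell,p'$ to null vectors, and write the free wave functions as
\begin{equation}
 u=\Big(1+\frac{\slashed p_\perp\slashed\bn}{2\,\bn\cdot p}\Big)\chi\,,\qquad
 \bar u'=\bar\chi'\Big(1+\frac{\slashed n\,\slashed p'_\perp}{2\omega'}\Big)\,,\qquad
 A^\mu=B^\mu-\bn^\mu\,\frac{\ell_\perp\cdot B}{\bn\cdot\ell}\,.
\end{equation}
With $P=p+\ell$ and $\omega=\bn\cdot P$, define
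\begin{equation}
 s=2p'\cdot P\,,\qquad s^\flat=s-\frac{\bn\cdot p'}{\omega}P^2\,,\qquad
 \tilde P=P-\frac{P^2}{s}\,p'\,.
\end{equation}
The general solution that conserves chirality and parity is, with the fields
attached,
\begin{align}\label{c23}
 c_2^\mu&=C(2p\cdot p')\,\bar u'\gamma^\mu u\,,\nn\\
 c_3^\mu&=R^\mu+C(s^\flat)\,\bar u'\gamma^\mu\slashed B\,\frac{\slashed\bn}{2\omega}\chi
 +C(s)\,\frac{p'\cdot A}{p'\cdot\ell}\,\bar u'\gamma^\mu u
 -\frac{\bn\cdot p'}{\omega}\,\frac{C(s)-C(s^\flat)}{s-s^\flat}\,
 \bar u'\gamma^\mu\slashed P\slashed A\,u\,.
\end{align}
The color matrix of the gluon stands between the spinors, and $C$ is the
leading-power coefficient.

The term $R^\mu$ holds the free three-parton data. Start from any covariant
$R_0^\mu$ at $P_\perp=p'_\perp=0$, polynomial in $\ell_\perp$ at each order, with
coefficients depending on $\omega\omega'$ and $x=\bn\cdot\ell/\omega$. Then
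$R^\mu$ follows from the replacements
\begin{gather}
 \omega\omega'\to s\,,\qquad x\to\frac{p'\cdot\ell}{p'\cdot P}\,,\qquad
 \frac{\bn}{\omega}\to\frac{2p'}s\,,\qquad \frac n{\omega'}\to\frac{2\tilde P}s\,,\qquad
 \bar\chi'\to\bar u'\,,\qquad \chi\to\frac{\slashed{\tilde P}\slashed p'}s\,u\,,\nn\\
 g_\perp^{\mu\nu}\to\tilde g^{\mu\nu}=g^{\mu\nu}
 -\frac2s\big(p'^\mu\tilde P^\nu+\tilde P^\mu p'^\nu\big)\,,\quad
 \ell_\perp^\mu\to\tilde g^{\mu\nu}\ell_\nu\,,\quad
 B^\mu\to\tilde g^{\mu\nu}\Big(A_\nu-\ell_\nu\frac{p'\cdot A}{p'\cdot\ell}\Big)\,.
 \label{repl}
\end{gather}
The result is gauge invariant and frame independent, and it reduces to $R_0^\mu$
at $P_\perp=p'_\perp=0$.

To verify Eq.~(\ref{c23}), evaluate $O_c$ on the classical solution generated by
the plane waves. With two waves it gives $c_2$, which is frame independent. With
three, the quark field acquires the term
$\psi^{(2)}=-\slashed P\slashed Au/P^2$, and $c_2$ acts on its projection
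$\chi^{(2)}$. The null completion of $(\omega,P_\perp)$ is
$P-\bn P^2/(2\omega)$, so the argument of $C$ becomes $s^\flat$. The first
relation in Eq.~(\ref{eom}) then gives the value
\begin{equation}
 c_3^\mu+C(s^\flat)\,\bar u'\gamma^\mu\Big[\psi^{(2)}-\slashed B\frac{\slashed\bn}{2\omega}\chi\Big]
 =R^\mu+C(s)\,\bar u'\gamma^\mu\Big[\psi^{(2)}+\frac{p'\cdot A}{p'\cdot\ell}\,u\Big]\,.
\end{equation}
The right side is unchanged by $A\to A+\ell$, under which
$\psi^{(2)}\to\psi^{(2)}-u$, and it contains no frame vector. Hence the
two-field and three-field components of $\nabla c$ vanish in turn.
Equation~(\ref{c23}) has no pole at $P^2=0$, so it expands into polynomials in
the transverse momenta. Its values at $y=0$ are arbitrary, so it is the general
solution.

As a check, let $R_0^\mu$ begin with
$\bar\chi'(r_1\bn^\mu/\omega+r_2n^\mu/\omega')\slashed B\chi$. Expanding
Eq.~(\ref{c23}) at $\ell_\perp=xP_\perp$, where the free terms in the relative
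momentum drop out, gives
\begin{align}\label{check}
 c_3^\mu&=\bar\chi'\Big[(r_1-C)\frac{\bn^\mu}\omega+r_2\frac{n^\mu}{\omega'}\Big]\slashed B\chi\nn\\
 &\quad+\frac1{\omega\omega'}\,\bar\chi'\Big[-C\,\slashed p'_\perp\gamma_\perp^\mu\slashed B
 +2r_1\,p'^\mu_\perp\slashed B+\frac{2C}x\,p'_\perp\!\cdot B\,\gamma_\perp^\mu
 +2r_2\,P_\perp^\mu\slashed B\Big]\chi+{\cal O}(\lambda^5)\,.
\end{align}
In the notation of Ref.~\cite{BRS}, $C=C^{(A0)}$, $r_1=C^{(A0)}+C_1^{(B1)}$ and
$r_2=C_2^{(B1)}$. The $p'_\perp$ terms reproduce the four relations in their
Eq.~(3.15). The $P_\perp$ term reproduces the four in their Eq.~(3.17), given
their result $C_2^{(B1)}=-C_1^{(B1)}$. Equation~(\ref{c23}) extends these
relations to every order. Its last term is not visible in Eq.~(\ref{check}),
because it starts four orders beyond leading power.

The number of free functions stays bounded. Fix the quark chirality so that the
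pair has $J_z=1$. With the gluon it has $J_z=2$ or $0$, while the current has
components $J_z=\pm1,0,0$. From $t$ transverse vectors one can form
$\binom{r_++t-1}{r_+}\binom{r_-+t-1}{r_-}$ monomials of degree $r_++r_-$ and
$J_z=r_+-r_-$. Taking $t=3$ before RPI and $t=1$ after gives
Table~\ref{tab}. From the third subleading order on, exactly four functions are
free at each order.

\begin{table}[t]
\begin{tabular}{|l|ccccc|}
\hline
order relative to leading power & $\lambda$ & $\lambda^2$ & $\lambda^3$ & $\lambda^4$ & $\lambda^5$\\
\hline
operators & \ 2\ & \ 9\ & \ 30\ & \ 64\ & \ 132\ \\
independent coefficients & 2 & 3 & 4 & 4 & 4\\
\hline
\end{tabular}
\caption{Operators $\bar\chi'B\chi$ for the vector current in four dimensions,
before current conservation is imposed. The first two columns agree with
Ref.~\cite{BRS} once its evanescent operators are removed.}
\label{tab}
\end{table}

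\subsection{Three or More Jets}

For $e^+e^-\to q\bar qg$ there are two quark chiralities, two gluon helicities
and three photon polarizations. Parity reduces these twelve choices to six. This
is the familiar helicity count~\cite{MSTW}, to be compared with the eleven
currents listed in Ref.~\cite{MS}. By Eq.~(\ref{count}) no further three-field
coefficient is free at any order. With a fourth collinear field and $r$
transverse derivatives, each helicity and color assignment has $\binom{r+7}{7}$
operators. Exactly $r+1$ of their coefficients are free, and Eq.~(\ref{main})
gives the rest.

The ultrasoft counting can be checked for a scalar source with one scalar parton
per direction. The operators $D^rF$ that are linear in the ultrasoft field have
$2(r+1)(r+3)$ independent components, of which $2(r+1)$ have $J_z=0$. For $N=2$
and $N=3$ a reflection fixes all directions, so parity halves the count. We
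obtain $r+1$, $(r+1)(r+3)$ and $2(r+1)(r+3)$ functions for $N=2$, $N=3$ and
$N\geq4$. These agree with Eqs.~(4.9) and (4.14) of Ref.~\cite{BSS}.

\subsection{Deep Inelastic Scattering}

DIS has one collinear sector, and its total $\omega$ vanishes in forward matrix
elements. A color singlet has at least two fields, so the denominators in $\sK$
involve only proper subsets of them. We may therefore add the points with
$\sum_a\omega_a=0$ to $\Omega$, and Eq.~(\ref{flat}) holds there by continuity.
We replace Eq.~(\ref{y}) by $y^j=-(2/k)\sum_ap_a^j/\omega_a$, which is regular
and has the same commutator with $\sD_j$. The proof of the theorem is unchanged.

Choose $\bn$ so that $q_\perp=0$, and let $\rho=\bn\cdot q/n\cdot q$. A type-I
transformation must be accompanied by $\varepsilon=-\rho\Delta$ to maintain this
choice. For a scalar operator the constraints and their solution at all twists
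are then
\begin{equation}\label{dis}
 \sD_jc=\rho\,\sK_jc\,,\qquad
 c=\sum_{m=0}^\infty\Big(\frac\rho{\cN}\,y^j\sK_j\Big)^mc_0\,.
\end{equation}

We evaluate the first equation for gluons at twist 4, at forward kinematics. The
parity-even operators with two and three gluons are
\begin{equation}\label{glue}
 \big[f(\omega_1)+f_2(\omega_1)\,p_{1\perp}^2\big]\Tr[B_1\cdot B_2]
 +f_3(\omega_1)\Tr[p_1\!\cdot\! B_1\,p_1\!\cdot\! B_2]
 +\Tr\big[(g_1p_1+g_3p_3)\!\cdot\! B_1\;B_2\!\cdot\! B_3\big]\,,
\end{equation}
where $f$ is even and $g_{1,3}$ depend on $\omega_1,\omega_2,\omega_3$. The linear
part of Eq.~(\ref{dphi}) is
$\delta B^\mu=(\varepsilon^\mu\,p\cdot B-p_\perp^\mu\,\varepsilon\cdot B)/\omega$.
This is the same rotation for both forward gluons, so it drops out of
$B_1\cdot B_2$. The two-gluon part of Eq.~(\ref{dis}) is then $f_3=0$ and
$f_2=-\rho f'/\omega_1$, as found in Ref.~\cite{MS}.

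The two-gluon part of $\delta B^\mu$ is
$\varepsilon^\mu\pb^{-2}[B_\nu,\pb B^\nu]-[B^\mu,\pb^{-1}\varepsilon\cdot B]$.
Inserted in the twist-2 operator, it produces
\begin{equation}
 2f(\omega_1)\Tr\Big[\frac{\omega_3-\omega_2}{\omega_1^2}\,\varepsilon\!\cdot\! B_1\,B_2\!\cdot\! B_3
 -\frac1{\omega_3}\,B_1\!\cdot\! B_2\,\varepsilon\!\cdot\! B_3
 +\frac1{\omega_2}\,B_1^\mu\,\varepsilon\!\cdot\! B_2\,B_{3\mu}\Big]\,.
\end{equation}
A cyclic relabeling brings each term to the form
$\Tr[\varepsilon\cdot B_1\,B_2\cdot B_3]$. The coefficient of this form is unique,
because its three cyclic images are linearly independent. The operator
$\sD(\varepsilon)$ turns the last term of Eq.~(\ref{glue}) into the same form,
with coefficient $-(\omega_1g_1+\omega_3g_3)/2$. Hence
\begin{equation}\label{new}
 \omega_1g_1+\omega_3g_3=-4\rho\left[\frac{\omega_3-\omega_2}{\omega_1^2}\,f(\omega_1)
 +\frac{f(\omega_3)-f(\omega_2)}{\omega_1}\right].
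\end{equation}
The right side vanishes for $f\propto\omega^2$, as it must. That operator is the
gluon part of the light-front momentum, and its type-II variation is the
transverse momentum, which has no three-gluon term.

Up to the labeling and sign convention of the $\omega_a$, the functions $g_1$
and $g_3$ multiply the gluon operators $O_3$ and $O_4$ of Ref.~\cite{MS}. Their
coefficients were found there to be independent. Equation~(\ref{new}) shows that
only one is free, so the seven gluon coefficients counted in that paper reduce to
six. The redundancy can also be seen with superfields. Contracting the Bianchi
identity with $q$ expresses $(q\cdot\partial){\cal G}^{\alpha\beta}$ through
derivatives of $q_\mu{\cal G}^{\mu\nu}$, up to terms with two field strengths.
This reduces the three-gluon operator ${\bf Q}_3$ of Ref.~\cite{MS} to its
${\bf Q}_4$ and to operators with four fields.

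\section{Conclusion}\label{sec:concl}

We have solved the RPI constraints on hard-scattering operators at all orders in
the power expansion. Invariant operators correspond one-to-one to coefficients
that contain only relative transverse momenta, and Eq.~(\ref{main}) reconstructs
all other coefficients from these. No reduction of a superfield basis is needed.
For jet processes, a matching calculation with zero total transverse momentum in
each sector determines the full operator, and RPI imposes no relation on its
outcome beyond overall Lorentz covariance. Equations~(\ref{c23}) and (\ref{new})
are explicit consequences for two-jet production and DIS.

The results concern on-shell matching coefficients away from the endpoints of the
$\omega$ integrals. We have not addressed endpoint divergences, or the mixing of
equation-of-motion operators that occurs with off-shell
regulators~\cite{BGSW2}. The counting in section~\ref{sec:count} is
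four-dimensional, but the derivation of Eq.~(\ref{main}) works for any number of
transverse dimensions.

\appendix

\section{Flatness of the Connection}

We prove Eq.~(\ref{flat}) by realizing $O_c$ as a function on a space of
classical solutions. The use of nilpotent amplitudes follows the perturbiner
construction~\cite{RS}.

Fix a frame and momenta $(\omega_a,p_{a\perp})$ in $\Omega$. Introduce amplitudes
$\eta_a$ with $\eta_a^2=0$, commuting or anticommuting like the corresponding
fields. For a set $S$ of labels let $\eta_S$ be their product, and let
$(\omega_S,p_{S\perp})$ be their total momentum. Let $\cR$ be the algebra spanned
by
\begin{equation}
 \eta_S\;e^{-i(\omega_S\,n\cdot x/2+p_{S\perp}\cdot x)}\,F(x)\,.
\end{equation}
Here $F$ is a formal power series in $\tau=\bn\cdot x$. Its coefficients are
polynomials in $n\cdot x$ and $x_\perp$, with values in $\cS$ truncated at an
arbitrary fixed order. The part of a field with $S=\emptyset$ is the ultrasoft
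background, which solves its own equations of motion. The collinear part lies in
the ideal $\cR_c$ with $S\neq\emptyset$.

On $\cR_c$ the operator $\pb$ is the nonzero number $\omega_S$ plus a derivative
acting on polynomials, so it is invertible. The operator $\pb+\bn\cdot A_s$ is
also invertible, because $A_s$ is nilpotent after truncation. Induction on the
size of $S$ then shows that a unique gauge transformation in $1+\cR_c$ sets
$\bn\cdot A_c=0$. This is $W$.

In this gauge the values of $B$, $\chi$ and $\bar\chi$ at $\tau=0$ are free and
determine a unique solution. Indeed, let
$E^\mu=[\Pi_\nu,[\Pi^\nu,\Pi^\mu]]-J^\mu$. One projection of the Dirac equation
and $\bn\cdot E=0$ contain no $\tau$ derivative of a collinear field. After
inverting $\bn\cdot\Pi$, they fix the small quark components and $n\cdot A_c$.
The other projection and $E_\perp=0$ give the $\tau$ derivatives of the building
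blocks, and so fix all powers of $\tau$ recursively. Finally, the Dirac equation
implies $[\Pi_\mu,E^\mu]=0$. This now reads $[\bn\cdot\Pi,n\cdot E]=0$ with
$n\cdot E\in\cR_c$, so $n\cdot E=0$ as well.

For several sectors we take separate amplitudes and a common background. Then
$O_c$ is a well-defined function on solutions modulo collinear gauge
transformations, with polynomial factors in $F$ acting as derivatives of $c$.
This function determines $c$. For initial data that are sums of single plane
waves with amplitudes $\eta_a$, the term proportional to $\eta_1\cdots\eta_k$ is
$c_k$ at the chosen momenta, up to a nonzero symmetry factor.

Now displace the frames by Lorentz transformations with nilpotent parameters.
Expanded in these parameters, a Lorentz transformation is a differential operator
with polynomial coefficients. It preserves $\cR$, the field equations, and the
condition $x\cdot A_s=0$. The construction above therefore applies in the
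displaced frames, and the value of $O_c$ on a fixed solution is a polynomial in
the parameters. Its first derivatives are those computed in
sections~\ref{sec:conn} and \ref{sec:soft}, namely $dO_c=O_{\nabla c}$. Its mixed
second derivatives commute, so $O_{\nabla^2c}=d^2O_c=0$ on every solution. Since
an operator determines its coefficient, $\nabla^2c=0$.

\end{document}
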